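\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\begin{document}

\title[Multiple Lerch zeta functions and sumsets]
{Poles of multiple Lerch zeta functions and sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Gun and Saha
on the meromorphic continuation of multiple Lerch zeta functions and
on the exact set of poles of multiple Hurwitz zeta functions. A single
Gamma integral shows that the poles of any multiple Lerch zeta
function are indexed by sumsets. In the Hurwitz case we evaluate these
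sumsets by a sign argument, which replaces the theorem of Brillhart
and Dilcher on multiple zeros of Bernoulli polynomials.
\end{abstract}

\maketitle

\section{Introduction and statements of the theorems}

In 1859, Riemann continued the zeta function to the complex plane
starting from the formula
$$
\zeta(s)=\frac{1}{\Gamma(s)}\int_0^\infty \frac{t}{e^t-1}\,t^{s-2}\,dt,
\qquad \Re(s)>1.
$$
A classical way of using this formula is to subtract a Taylor
polynomial from $t/(e^t-1)$: each term removed gains one more vertical
strip of convergence at $t=0$.

The multiple zeta functions were continued by Zhao \cite{JZ} and by
Akiyama, Egami and Tanigawa \cite{AET}, who also found their exact
poles. Mehta, Saha and Viswanadham \cite{MSV} gave another proof, based
on an identity going back to Ramanujan, and Gun and Saha \cite{GS}
carried that method over to the multiple Lerch zeta functions. In this
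article we obtain the three main theorems of \cite{GS} by applying
the classical device above to just one of the summations.

Let $\N:=\{0,1,2,\ldots\}$ and $e(a):=e^{2\pi\iota a}$. For $r\ge1$ and
$N\in\N$, write $s=(s_1,\ldots,s_r)$ and put
$$
U_r(N):=\{s\in\C^r \mid \Re(s_1+\cdots+s_i)>i-N
\text{ for } 1\le i\le r\},\qquad U_r:=U_r(0).
$$
Fix $\lambda_1,\ldots,\lambda_r\in\R$ and
$\alpha_1,\ldots,\alpha_r\in[0,1)$. The associated multiple Lerch zeta
function is given on $U_r$ by
\begin{equation}\label{lerch}
\begin{split}
L_r(s)&=L_r(\lambda_1,\ldots,\lambda_r;\alpha_1,\ldots,\alpha_r;s)\\
&:=\sum_{n_1>\cdots>n_r>0}
\frac{e(\lambda_1n_1+\cdots+\lambda_rn_r)}
{(n_1+\alpha_1)^{s_1}\cdots(n_r+\alpha_r)^{s_r}}.
\end{split}
\end{equation}
For $1\le i\le r$ and $k\in\N$, let
$$
\mu_i:=\lambda_1+\cdots+\lambda_i,\qquad
\ell_{i,k}(s):=s_1+\cdots+s_i-i+k,
$$
and let $H_{i,k}$ be the hyperplane $\ell_{i,k}=0$. These hyperplanes
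form a locally finite family. We say that a meromorphic function $F$ on
$\C^r$ has \emph{at most simple poles along} a subfamily if, near every
point, $F$ becomes holomorphic on multiplying it by the forms
$\ell_{i,k}$ of those members of the subfamily which contain the point.
In particular $F$ is holomorphic away from the subfamily. The
\emph{residue} of such an $F$ along $H_{i,k}$ is the restriction of
$\ell_{i,k}F$ to $H_{i,k}$, and $H_{i,k}$ is a \emph{pole} if this
meromorphic function is not identically zero.

The first two theorems of \cite{GS} are as follows.

\begin{thm}[Gun--Saha]\label{entire}
If none of $\mu_1,\ldots,\mu_r$ is an integer, then $L_r$ extends to an
entire function on $\C^r$.
\end{thm}

\begin{thm}[Gun--Saha]\label{possible}
Let $i_1<\cdots<i_m$ be the indices $i$ with $\mu_i\in\Z$. Then $L_r$
extends meromorphically to $\C^r$, with at most simple poles along the
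hyperplanes
$$
H_{i_j,k},\qquad 1\le j\le m,\quad i_j-k\le j.
$$
If $i_1=1$, the hyperplanes $H_{1,k}$ with $k\ge1$ may be left out.
\end{thm}

When all the $\lambda_i$ vanish, $L_r$ is the multiple Hurwitz zeta
function $\zeta_r$. Akiyama and Ishikawa \cite{AI} continued it to
$\C^r$ and found its exact poles for rational $\alpha_i$; see also
\cite{KM,MV}. The third theorem of \cite{GS} settles the case of real
$\alpha_i$. It involves the Bernoulli polynomials, given by
$te^{xt}/(e^t-1)=\sum_{n\ge0}B_n(x)t^n/n!$.

\begin{thm}[Gun--Saha]\label{hurwitz}
The function $\zeta_r$ extends meromorphically to $\C^r$. Its poles are
simple, and they are precisely the hyperplanes
\begin{itemize}
\item $H_{1,0}$;
\item $H_{2,k}$ for those $k\in\N$ with $B_k(\alpha_2-\alpha_1)\ne0$,
if $r\ge2$;
\item $H_{i,k}$ for $3\le i\le r$ and all $k\in\N$.
\end{itemize}
\end{thm}

Behind all three theorems lies one statement. Put $\alpha_{r+1}:=1$
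and, for $1\le d\le r$, expand around $t=0$
\begin{equation}\label{fd}
f_d(t):=\frac{e(\mu_d)\,t\,e^{(\alpha_{d+1}-\alpha_d)t}}{e^t-e(\mu_d)}
=\sum_{n\ge0}b_{d,n}t^n .
\end{equation}
The numbers $n!\,b_{d,n}$ are values of the polynomials of Apostol
\cite{TA}. We use only which of them vanish, so we set
$$
S_d:=\{n\in\N \mid b_{d,n}\ne0\}.
$$
For subsets $A,A'$ of $\N$, let $A+A':=\{a+a' \mid a\in A,\ a'\in A'\}$.
An empty sum of sets means $\{0\}$.

\begin{thm}\label{sumset}
The function $L_r$ extends meromorphically to $\C^r$. Its poles are
simple, and they are precisely the hyperplanes $H_{i,k}$ with
\begin{equation}\label{list}
\mu_i\in\Z\quad\text{and}\quad k\in S_1+\cdots+S_{i-1}.
\end{equation}
\end{thm}

\begin{rmk}\rm
Without the shifts $\alpha_i$, the exact poles were determined by
Furusho, Komori, Matsumoto and Tsumura \cite{FKMT} for twists by roots
of unity, and by Saha \cite{BS} for general twists.
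\end{rmk}

Let us compare our proof with the earlier ones and say what is
borrowed. The proof in \cite{GS} establishes infinite translation
formulas, runs a double induction in each of the cases
$\lambda_1\in\Z$ and $\lambda_1\notin\Z$, and computes residues by
inverting and truncating infinite matrices. To see that the residues do
not vanish, it invokes the theorem of Brillhart \cite{JB} and Dilcher
\cite{KD} that no Bernoulli polynomial has a multiple zero. We know of
no other proof of \thmref{hurwitz} for all real $\alpha_i$. The
continuation itself can also be obtained from $r$-fold integrals, as in
\cite{JZ,KM,YK,MO}.

Our argument is closest to those of \cite{AET,AI}. For $\zeta_r$, the
reduction formula of \thmref{reduce} is the one obtained in \cite{AI}
by Euler--Maclaurin summation and in \cite{GS} by matrices. The
observation that poles cannot cancel in such a formula, because its
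coefficients have different degrees, comes from \cite{AET}. Here the
formula follows from one integral in one variable, by the standard
argument of Watson's lemma, for all twists and shifts at once and
including depth one. The main simplification is \lemref{cover}. Once
the poles are written as a sumset, there is no need to know that two
consecutive Bernoulli polynomials never vanish together. It is enough
to have non-vanishing along one residue class modulo $4$, and this can
be read off from signs. That argument, and \thmref{sumset} for general
twists and shifts, appear to be new. None of the works cited is used in
the proofs.

The reduction formula is proved in Section 2. Section 3 deduces the
continuation, together with Theorems \ref{entire} and \ref{possible}.
Section 4 completes the proof of \thmref{sumset}, and Section 5
evaluates the sumsets needed for \thmref{hurwitz}.

\section{Intermediate results and the reduction formula}

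For $n\in\N$, put
$$
P_n(w):=\frac{\Gamma(w+n-1)}{\Gamma(w)}.
$$
Thus $P_0(w)=1/(w-1)$, $P_1(w)=1$ and $P_n(w)=w(w+1)\cdots(w+n-2)$ for
$n\ge2$. As $P_n$ has degree $n-1$, these rational functions are
linearly independent over $\C$. For $r\ge2$, let
\begin{align*}
L^*&:=L_{r-1}(\mu_2,\lambda_3,\ldots,\lambda_r;
\alpha_2,\ldots,\alpha_r;\,\cdot\,),\\
G_n(s)&:=L^*(s_1+s_2+n-1,s_3,\ldots,s_r).
\end{align*}
If $s\in U_r$, the argument of $L^*$ here lies in $U_{r-1}$. For $r=1$,
let $G_n:=1$.

\begin{thm}\label{reduce}
For every $N\in\N$ there is a holomorphic function $E_N$ on $U_r(N)$
such that
\begin{equation}\label{red}
L_r(s)=\sum_{n=0}^N b_{1,n}P_n(s_1)G_n(s)+E_N(s)
\qquad\text{for } s\in U_r.
\end{equation}
\end{thm}

We first record two standard facts about the defining series.

\begin{lem}\label{conv}
The series \eqref{lerch} converges normally on compact subsets of
$U_r$, and its sum is not identically zero.
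\end{lem}

\begin{proof}
Put $x_i:=n_i+\alpha_i$ for $i\le r$ and $x_{r+1}:=1$, so that
$x_1\ge\cdots\ge x_{r+1}$. On a compact subset of $U_r$ there is a
$c>1$ with $\Re(s_1+\cdots+s_i)\ge ci$ for all $i$. Hence
$$
|x_1^{s_1}\cdots x_r^{s_r}|
=\prod_{i=1}^r\Big(\frac{x_i}{x_{i+1}}\Big)^{\Re(s_1+\cdots+s_i)}
\ge(x_1\cdots x_r)^c\ge(n_1\cdots n_r)^c,
$$
which gives normal convergence. The product $x_1\cdots x_r$ takes its
least value $X$ only at $(n_1,\ldots,n_r)=(r,\ldots,1)$. By dominated
convergence, $X^\sigma|L_r(\sigma,\ldots,\sigma)|\to1$ as
$\sigma\to+\infty$.
\end{proof}

\subsection{Proof of \thmref{reduce}}
Let $\delta:=\alpha_2-\alpha_1\le1$. For $t>0$, summing a geometric
series gives
$$
f_1(t)=t\sum_{h\ge1}e(\lambda_1h)\,e^{-(h-\delta)t}.
$$
By \eqref{fd}, $f_1$ is analytic on $[0,\infty)$ and is $O(t)$ as
$t\to\infty$. So there is a constant $C$ such that
$$
\rho(t):=f_1(t)-\sum_{n=0}^Nb_{1,n}t^n
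\quad\text{satisfies}\quad
|\rho(t)|\le Ct^{N+1}\ \text{ for all } t>0.
$$
Let $x\ge1$ and $\Re(w)>1$. Using Euler's integral
$\Gamma(w)y^{-w}=\int_0^\infty e^{-yt}t^{w-1}\,dt$ twice, we get
\begin{equation}\label{tail}
\begin{split}
\sum_{h\ge1}\frac{e(\lambda_1h)}{(h+x-\delta)^w}
&=\frac1{\Gamma(w)}\int_0^\infty f_1(t)e^{-xt}t^{w-2}\,dt\\
&=\sum_{n=0}^Nb_{1,n}P_n(w)\,x^{1-w-n}+R(w,x),
\end{split}
\end{equation}
where the sum and the integral were interchanged by absolute
convergence, and
$$
R(w,x):=\frac1{\Gamma(w)}\int_0^\infty\rho(t)e^{-xt}t^{w-2}\,dt.
$$
As $1/\Gamma$ is entire, the bound on $\rho$ shows that $R(w,x)$ is
holomorphic for $\Re(w)>-N$ and that in this half-plane
\begin{equation}\label{bound}
|R(w,x)|\le C\,\frac{\Gamma(\Re(w)+N)}{|\Gamma(w)|}\,x^{-\Re(w)-N}.
\end{equation}

If $r=1$, then $\alpha_2=1$, and \eqref{tail} with $w=s_1$ and $x=1$ is
the assertion. If $r\ge2$, take $w=s_1$ and $x=n_2+\alpha_2$, multiply
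\eqref{tail} by
$$
\frac{e(\mu_2n_2+\lambda_3n_3+\cdots+\lambda_rn_r)}
{(n_2+\alpha_2)^{s_2}\cdots(n_r+\alpha_r)^{s_r}},
$$
and sum over $n_2>\cdots>n_r>0$. With $n_1=n_2+h$, the left side becomes
$L_r(s)$, and we obtain \eqref{red}, where $E_N$ is the series coming
from $R$. By \eqref{bound}, on a compact subset of $U_r(N)$ the terms
of this series are bounded by a constant times the absolute values of
the terms of $L^*(s_1+s_2+N,s_3,\ldots,s_r)$. The last argument stays
in a compact subset of $U_{r-1}$. Hence $E_N$ is holomorphic on
$U_r(N)$ by \lemref{conv}. \qed

\section{Proofs of \thmref{entire} and \thmref{possible}}

Both theorems follow from the first half of \thmref{sumset}.

\begin{prop}\label{upper}
The function $L_r$ extends meromorphically to $\C^r$, with at most
simple poles along the hyperplanes $H_{i,k}$ satisfying \eqref{list}.
The identity \eqref{red} holds on $U_r(N)$.
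\end{prop}

\begin{proof}
From \eqref{fd} we have
\begin{equation}\label{b0}
b_{d,0}=1\ \text{ if }\mu_d\in\Z,\qquad
b_{d,0}=0\ \text{ if }\mu_d\notin\Z.
\end{equation}
We use induction on $r$. For $r\ge2$, the numbers $\mu_d$ and the sets
$S_d$ belonging to $L^*$ are $\mu_2,\ldots,\mu_r$ and $S_2,\ldots,S_r$.
Also, for $i\ge2$ and $k\ge n$,
\begin{equation}\label{pull}
\ell_{i-1,k-n}(s_1+s_2+n-1,s_3,\ldots,s_r)=\ell_{i,k}(s).
\end{equation}
So by the induction hypothesis $G_n$ is meromorphic on $\C^r$, with at
most simple poles along the $H_{i,k}$ such that
\begin{equation}\label{listG}
2\le i\le r,\qquad\mu_i\in\Z,\qquad k-n\in S_2+\cdots+S_{i-1}.
\end{equation}
For $r=1$ this holds trivially, since $G_n=1$.

Therefore \eqref{red} continues $L_r$ meromorphically to $U_r(N)$.
These convex sets increase to $\C^r$, so the continuations agree and
define $L_r$ on $\C^r$. Only the indices $n\in S_1$ contribute to
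\eqref{red}, and for them \eqref{listG} implies \eqref{list}. The only
further singularity is the simple pole of $b_{1,0}P_0(s_1)$ along
$H_{1,0}$, which by \eqref{b0} is present only if $\mu_1\in\Z$.
\end{proof}

\subsection{Proof of \thmref{entire}}
No pair $(i,k)$ satisfies \eqref{list}, so $L_r$ is entire by
\propref{upper}. \qed

\subsection{Proof of \thmref{possible}}
Let $(i,k)$ satisfy \eqref{list}, so that $i=i_j$ for some $j$. Exactly
$i_j-j$ of the indices $d<i_j$ have $\mu_d\notin\Z$, and for each of
them $0\notin S_d$ by \eqref{b0}. Hence $k\ge i_j-j$. If $i=1$, then
\eqref{list} forces $k=0$. Now apply \propref{upper}. \qed

\section{Non-vanishing of residues and proof of \thmref{sumset}}

Let $H=H_{i,k}$ satisfy \eqref{list}. In view of \propref{upper}, it
remains to show that $H$ is a pole of $L_r$, which we do by induction
on $r$. Fix $N>k$. Then $H$ meets $U_r(N)$, because the partial sums
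$s_1+\cdots+s_j$ are coordinates on $\C^r$. So the residue can be read
from \eqref{red}.

If $i=1$, then $k=0$ and $b_{1,0}=1$. The residue is $1$ for $r=1$ and
$L^*(s_2,\ldots,s_r)$ for $r\ge2$. It is non-zero by \lemref{conv}.

Let $i\ge2$, and let $g_n$ be the residue of $G_n$ along $H$. On
$H\cap U_r(N)$, the residue of $L_r$ equals
\begin{equation}\label{res}
\sum_{n=0}^Nb_{1,n}P_n(s_1)g_n(s).
\end{equation}
By \eqref{list} there is a $\nu\in S_1$ with
$k-\nu\in S_2+\cdots+S_{i-1}$; in particular $\nu<N$. By the induction
hypothesis $H_{i-1,k-\nu}$ is a pole of $L^*$. The substitution in
\eqref{pull} with $n=\nu$ maps $H$ onto this hyperplane, so $g_\nu$ is
not identically zero. Choose $p\in H\cap U_r(N)$, lying on no other
$H_{j,l}$, with $g_\nu(p)\ne0$.

The line $p+(u,-u,0,\ldots,0)$, $u\in\C$, lies in $H$. Each $g_n$ is
constant on it, since $G_n$ and $\ell_{i,k}$ depend on $s_1,s_2$ only
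through $s_1+s_2$. For small $u$, the value of \eqref{res} on this line
is therefore
$$
\sum_{n=0}^Nb_{1,n}\,g_n(p)\,P_n(p_1+u).
$$
The $P_n$ are linearly independent and $b_{1,\nu}g_\nu(p)\ne0$, so this
does not vanish identically. \qed

\section{Proof of \thmref{hurwitz}}

\subsection{Signs of Bernoulli polynomials}
For $n\ge1$, the generating series gives at once
\begin{gather*}
B_n'(x)=nB_{n-1}(x),\qquad B_n(1-x)=(-1)^nB_n(x),\\
B_n(x+1)-B_n(x)=nx^{n-1}.
\end{gather*}
By the last two identities, $B_n(1/2)=0$ for odd $n$, and $B_n(0)=0$
for odd $n\ge3$. The next lemma is classical; we include its proof.

\begin{lem}\label{sign}
For $j\in\N$, the polynomial $\varphi_j:=(-1)^jB_{2j+1}$ is negative on
$(0,1/2)$ and positive on $(1/2,1)$. Moreover, $B_{2j}(0)\ne0$ and
$B_{2j}(1/2)\ne0$.
\end{lem}

\begin{proof}
For $j=0$ we have $B_1(x)=x-1/2$ and $B_0=1$. For $j\ge1$,
$\varphi_j''=-2j(2j+1)\varphi_{j-1}$ is positive on $(0,1/2)$ by
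induction. Thus $\varphi_j$ is strictly convex on $[0,1/2]$ and
vanishes at both ends. So it is negative in between, and its derivative
$(-1)^j(2j+1)B_{2j}$ is non-zero at both ends. The sign on $(1/2,1)$
follows from $\varphi_j(1-x)=-\varphi_j(x)$.
\end{proof}

\subsection{An intermediate lemma}
For real $x$, put $S(x):=\{n\in\N \mid B_n(x)\ne0\}$. This set always
contains $0$.

\begin{lem}\label{cover}
If $x,y\in(-1,1)$ are not both equal to $1/2$, then $S(x)+S(y)=\N$.
\end{lem}

\begin{proof}
By a class modulo $q$ we mean the set of all $n\in\N$ with a given
residue modulo $q$. It suffices to find $q\ge1$ such that, after
possibly exchanging $x$ and $y$,
\begin{equation}\label{q}
S(x)\text{ contains a class modulo }q
\quad\text{and}\quad
\{0,\ldots,q-1\}\subset S(y).
\end{equation}
Indeed, an integer $k<q$ is then $0+k$, and for $k\ge q$ one of
$k,k-1,\ldots,k-q+1$ lies in $S(x)$.

If $0\le x<1$, then by \lemref{sign} the set $S(x)$ contains a class
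modulo $2$: the even numbers if $x\in\{0,1/2\}$, and the odd numbers
otherwise.

If $-1<x<0$, the same lemma gives $B_n(x+1)\le0$ for all
$n\equiv1\pmod4$ when $x+1\le1/2$, and for all $n\equiv3\pmod4$ when
$x+1\ge1/2$. These $n$ are odd, so $x^{n-1}>0$ and
$$
B_n(x)=B_n(x+1)-nx^{n-1}<0.
$$
Thus $S(x)$ contains a class modulo $4$ for every $x\in(-1,1)$.

Suppose that one of the two numbers, say $y$, is negative. Then none of
$$
B_1(y)=y-\tfrac12,\qquad B_2(y)=y^2-y+\tfrac16,\qquad
B_3(y)=y(y-\tfrac12)(y-1)
$$
vanishes, and \eqref{q} holds with $q=4$. Otherwise both numbers lie in
$[0,1)$ and one of them, say $y$, differs from $1/2$. Then
$B_1(y)\ne0$, and \eqref{q} holds with $q=2$.
\end{proof}

\subsection{Proof of \thmref{hurwitz}}
We apply \thmref{sumset}. Every $\mu_i$ is now $0$, and
$S_d=S(\alpha_{d+1}-\alpha_d)$. For $i=1$, condition \eqref{list} says
that $k=0$. For $i=2$, it says that $B_k(\alpha_2-\alpha_1)\ne0$.

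Let $3\le i\le r$. The numbers $\alpha_2-\alpha_1$ and
$\alpha_3-\alpha_2$ lie in $(-1,1)$, and they are not both $1/2$
because their sum is $\alpha_3-\alpha_1<1$. Hence $S_1+S_2=\N$ by
\lemref{cover}. Since every $S_d$ contains $0$, condition \eqref{list}
holds for all $k\in\N$. \qed

\begin{thebibliography}{99}

\bibitem{AET}
S. Akiyama, S. Egami and Y. Tanigawa,
\emph{Analytic continuation of multiple zeta-functions and their values
at non-positive integers}, Acta Arith. \textbf{98} (2001), 107--116.

\bibitem{AI}
S. Akiyama and H. Ishikawa,
\emph{On analytic continuation of multiple $L$-functions and related
zeta-functions}, in: Analytic Number Theory (Beijing/Kyoto, 1999),
Dev. Math. \textbf{6}, Kluwer, 2002, 1--16.

\bibitem{TA}
T. M. Apostol, \emph{On the Lerch zeta function},
Pacific J. Math. \textbf{1} (1951), 161--167.

\bibitem{JB}
J. Brillhart, \emph{On the Euler and Bernoulli polynomials},
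J. Reine Angew. Math. \textbf{234} (1969), 45--64.

\bibitem{KD}
K. Dilcher, \emph{On multiple zeros of Bernoulli polynomials},
Acta Arith. \textbf{134} (2008), 149--155.

\bibitem{FKMT}
H. Furusho, Y. Komori, K. Matsumoto and H. Tsumura,
\emph{Desingularization of multiple zeta-functions of generalized
Hurwitz--Lerch type and evaluation of $p$-adic multiple $L$-functions
at arbitrary integers}, RIMS K\^oky\^uroku Bessatsu \textbf{B68}
(2017), 27--66.

\bibitem{GS}
S. Gun and B. Saha,
\emph{Multiple Lerch zeta functions and an idea of Ramanujan},
arXiv:1510.05835.

\bibitem{KM}
J. P. Kelliher and R. Masri,
\emph{Analytic continuation of multiple Hurwitz zeta functions},
Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008), 605--617.

\bibitem{YK}
Y. Komori, \emph{An integral representation of multiple Hurwitz--Lerch
zeta functions and generalized multiple Bernoulli numbers},
Q. J. Math. \textbf{61} (2010), 437--496.

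\bibitem{MSV}
J. Mehta, B. Saha and G. K. Viswanadham,
\emph{Analytic properties of multiple zeta functions and certain
weighted variants, an elementary approach},
J. Number Theory \textbf{168} (2016), 487--508.

\bibitem{MV}
J. Mehta and G. K. Viswanadham,
\emph{Analytic continuation of multiple Hurwitz zeta functions},
J. Math. Soc. Japan \textbf{69} (2017), 1431--1442.

\bibitem{MO}
H. Murahara and T. Onozuka,
\emph{Asymptotic behavior of the Hurwitz--Lerch multiple zeta function
at non-positive integer points}, arXiv:2111.06072.

\bibitem{BS}
B. Saha, \emph{Multiple Dirichlet series associated to additive and
Dirichlet characters}, arXiv:1705.05341.

\bibitem{JZ}
J. Zhao, \emph{Analytic continuation of multiple zeta functions},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
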